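# Pathwise Itô integration of arbitrary integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit non-anticipating rule that turns the paths of an integrand and an integrator into a sequence of Riemann sums. The sums converge almost surely to the Itô integral, for every continuous local martingale and every integrable predictable integrand. The rule involves neither the law nor the filtration. We deduce a law-free Borel representation of stochastic integrals in separable Banach spaces. For continuous semimartingales, we remove both the continuum hypothesis and the domination assumption from Nutz's aggregation theorem. Finally, we construct a Brownian motion and a bounded integrand whose stochastic integral is 0 in one filtration and 1 in another. This settles a question going back to Zheng (1984).

## 1. Known results and new results

Föllmer [5] showed that certain Itô integrals can be computed from paths alone. Hirai [6] extended his calculus to Banach spaces. Both treat gradient integrands $Df(X)$. We ask how much of Itô's integral is pathwise. The best previous results known to us are the following.

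* **Regular integrands.** Bichteler [2] and Karandikar [9] constructed pathwise Riemann sums that converge almost surely when the integrand is left-continuous with right limits. Recent law-free treatments such as [16] stay within this class.
* **General integrands.** Nutz [13] constructed one process that equals the integral under every measure in a family whose characteristics are dominated by a common increasing process. He uses medial limits. These exist under the continuum hypothesis, but their existence is not provable in ZFC [11]. For this reason the continuum hypothesis is assumed in work on second-order BSDEs and contract theory, for example [4].
* **Banach spaces.** In martingale type 2 and UMD spaces, Theewis [15] obtained a measurable representation $\int H\,dW=I(H,W,\operatorname{Law}(H,W))$. The law is one of its arguments.
* **Two filtrations.** Suppose $X$ is a semimartingale and $H$ is bounded and predictable, in each of two filtrations. Must the two integrals agree? Zheng [17] and Slud [14] obtained partial results. Karandikar and Rao [10, §3] pose the question and give sufficient conditions.

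The difficulty is that a general Itô integral is only a limit in probability. Blackwell [3] proved that no Borel function identifies such limits for all sequences of random variables. We get around this by switching between approximations as time runs.

**Conventions.** Time runs over $[0,1]$. Integrators and increasing processes start at $0$. Filtrations are right-continuous, and are completed once a measure is chosen. We write $H\cdot X$ for the stochastic integral and $L(X)$ for the class of $X$-integrable predictable processes.

By [2, 9], applied to $X^2-2X_-\cdot X$, there is a Borel map $q$ from càdlàg paths to increasing càdlàg paths with $q(X)=[X]$ a.s. for every semimartingale. Standard semimartingale theory is taken from [7].

**Theorem 1 (Riemann sums).** *There are explicit Borel rules $K_N$, $N\ge1$, each assigning a step function to a pair of continuous paths, with the following property. Let $X$ be a continuous local martingale and $H\in L(X)$. Put $A=[X]$ and $C=\int H\,dA$. Then $K_N(A,C)$ is predictable, its value at $t$ is computed from $(A,C)$ on $[0,t]$, and*
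$$
\sup_{t\le1}\Big|\int_0^tK_N(A,C)\,dX-\int_0^tH\,dX\Big|\longrightarrow0\qquad\text{almost surely.}
$$
*The same holds if $A$ is any continuous adapted increasing process and $X=M+\int b\,dA$, where $M$ is a continuous local martingale with $d[M]\le dA$. In this case we assume $\int H^2dA<\infty$, and that either $\int b^2dA<\infty$ or $H$ has bounded paths.*

In particular, one Borel map $I:L^2[0,1]\times C[0,1]\to C[0,1]$ satisfies $I(H,W)=\int H\,dW$ a.s. for every Brownian motion $W$ and every $H\in L(W)$, on every filtered probability space.

**Theorem 2 (Banach spaces).** *Let $E$ be a separable Banach space, and let $(e_k^*)\subset E^*$ separate points.*

*(a) There is a Borel map $\Psi$ with values in $C([0,1];E)$ with the following property. Let $X^1,X^2,\dots$ be continuous local martingales. Let $Y$ be a continuous $E$-valued process such that each $e_k^*Y$ is a limit, uniformly in probability, of finite sums $\sum_iH^i\cdot X^i$. Then*
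$$
Y=\Psi\big((X^i)_i,\ ([e_k^*Y,X^i])_{k,i}\big)\quad\text{a.s.}
$$

*(b) Let $E$ have martingale type 2 or be UMD, and let $\mathcal U$ be a separable Hilbert space. There is one Borel map $I$ such that $\int H\,dW=I(H,W)$ a.s. for every $\mathcal U$-cylindrical Brownian motion $W$ and every stochastically integrable $H$.*

*(c) If $E$ has martingale type 2, this integral is the almost sure limit in $C([0,1];E)$ of finite Riemann sums given by a fixed non-anticipating rule.*

In (b), $W$ is identified with its coordinates $W^i$ in a fixed orthonormal basis $(u_i)$. As usual [12], the paths of $H$ lie in $L^2(0,1;\gamma(\mathcal U,E))$ in the type 2 case and in $\gamma(L^2(0,1;\mathcal U),E)$ in the UMD case.

For the next theorem, fix a measurable space with a right-continuous filtration $\mathbb F$. Let $X$ be càdlàg and adapted, and let $H$ be predictable, both $\mathbb R^d$-valued. Fix also an adapted increasing càdlàg process $A$ and a Borel function $\Phi\ge0$ with $\Phi(x)/x\to\infty$ as $x\to\infty$.

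Let $\mathcal P$ be the set of all probability measures under which $X$ is a semimartingale, $H\in L(X)$, and the jump compensator $\nu$ of $X$ satisfies the following condition.

> **(J)** Put $\Gamma=\big((|x|^2+|H^\top x|^2)\wedge1\big)*\nu$. For almost every $\omega$ there are a finite constant $\xi$ and a function $f\ge0$ with $d\Gamma\le\xi f\,dA$ and $\int\Phi(f)\,dA<\infty$.

**Theorem 3 (Aggregation in ZFC).** *There is one process, adapted to the uncompleted filtration $\mathbb F$, that is indistinguishable from $H\cdot X$ under every $P\in\mathcal P$.*

If $X$ is continuous, (J) is empty. The theorem then covers **every** measure under which the integral is defined. With $A_t=t$ and $\Phi(x)=x\log^+x$, it also covers all locally bounded integrands against Lévy processes, and against Itô semimartingales with locally bounded characteristics.

Theorem 3 fixes the filtration, and Theorem 1 does not. The last result shows that this difference is necessary.

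**Theorem 4 (The integral depends on the filtration).**

*(a) There is a probability space with filtrations $\mathbb F,\mathbb G$ and processes $X,H$ with the following properties. The process $X$ is an $\mathbb F$-Brownian motion and a $\mathbb G$-semimartingale. The process $H$ is $\{0,1\}$-valued and predictable in both filtrations. Almost surely,*
$$
(\mathbb F)\!\int_0^1H\,dX=0,\qquad(\mathbb G)\!\int_0^1H\,dX=1 .
$$
*Hence no function of the paths of $H$ and $X$, measurable or not, gives the integral for all continuous semimartingales.*

*(b) No such function exists for all square-integrable càdlàg martingales either.*

## 2. Splicing

### The rule

Fix numbers $\varepsilon_1>\varepsilon_2>\cdots$ tending to $0$. We take $\varepsilon_j=2^{-j}$ except in §5.

A *gauge* is a sequence $m=(m^n)_{n\ge1}$ of increasing càdlàg functions with $m^n_0=0$, $m^{n+1}\le m^n$ and $m^n_1\to0$. It will bound the accumulated squared error of the $n$-th approximation. No rate of convergence is assumed. For $j\ge1$ and $0<t\le1$ put
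$$
\tau^n_j=\inf\{s:m^n_s>\varepsilon_j\}\wedge1,\qquad \tau^n_0=1,\qquad n_j(t)=\min\{n:t\le\tau^n_j\}.
$$
The times $\tau^n_j$ increase in $n$ and decrease in $j$. For fixed $j$ they equal $1$ for all large $n$. Thus $n_j$ is a left-continuous step function, and $n_j(t)$ is the least $n$ with $m^n_{t-}\le\varepsilon_j$. Define
$$
\kappa_N(t)=\begin{cases}N,&0<t\le\tau^N_N,\\ n_j(t),&\tau^N_j<t\le\tau^N_{j-1},\quad 1\le j\le N.\end{cases}\tag{1}
$$
This is also a left-continuous step function, and $\kappa_N(t)$ depends only on $(m^n_{t-})_n$. Since $t>\tau^N_j$ implies $n_j(t)>N$, we have
$$
\kappa_N\ge N.\tag{2}
$$

Given càdlàg paths $y=(y^n)$ and such a step function $\kappa$, let $y^\kappa$ be the path that starts at $0$ and has the increments of $y^n$ on each interval $(s,t]$ where $\kappa=n$. Set
$$
\Lambda(y,m)=\lim_{N\to\infty}y^{\kappa_N}
$$
if $m$ is a gauge and the limit exists uniformly. Otherwise set $\Lambda(y,m)=0$. The map $\Lambda$ is Borel, since it is built from hitting times, evaluations, finite sums and a limit.

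The point of (1) is that all indices $N$ whose accumulated error lies in $(\varepsilon_j,\varepsilon_{j-1}]$ follow the *same* strategy $n_j$. We can therefore apply the Borel–Cantelli lemma over $j$, where the rate is known, instead of over $N$, where it is not.

### A uniform modulus of continuity

For a locally square-integrable martingale $Z$ write $V(Z)=[Z]+\langle Z\rangle$. We use the following known inequality (see [1]). For $\delta,v>0$ and an absolute constant $c_0$,
$$
P\big(\exists t:\ |Z_t|\ge\delta,\ V(Z)_t\le v\big)\le2e^{-\delta^2/(2v)}\le c_0(v/\delta^2)^3.\tag{3}
$$

Here is a proof. Put $\Xi=\exp(Z-\frac12[Z])$ and $B=\exp(-\frac12\langle Z\rangle)$. Itô's formula and the inequality $e^{x-x^2/2}\le1+x+x^2/2$ give $d\Xi\le\Xi_-(dZ+\frac12d[Z])$, meaning that the difference is an increasing process. Also $dB\le-\frac12B\,d\langle Z\rangle$. As $B$ is predictable and of finite variation,
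$$
d(\Xi B)=B\,d\Xi+\Xi_-\,dB\le\Xi_-B\,\big(dZ+\tfrac12d([Z]-\langle Z\rangle)\big).
$$
So $\Xi B$ is a nonnegative supermartingale. Replace $Z$ by $\pm(\delta/v)Z$ and apply the maximal inequality to get (3).

The next lemma is the usual argument for Lévy's modulus of continuity.

**Lemma 5.** *Let $Z^j$ be locally square-integrable martingales with $\sup_jV(Z^j)_1<\infty$ a.s. Put*
$$
w_j(\alpha)=\sup\big\{|Z^j_t-Z^j_s|:\ s\le t,\ V(Z^j)_t-V(Z^j)_s\le\alpha2^{-j}\big\}.
$$
*Then, almost surely, $\sum_jw_j(\alpha)<\infty$ for every $\alpha<\infty$.*

*Proof.* Fix positive integers $\alpha,L$. Write $V=V(Z^j)$, $\eta=\alpha2^{-j}$, $\delta=2^{-j/4}$ and $\sigma_k=\inf\{t:V_t\ge k\eta\}\wedge1$.

Suppose $V_1\le L$, $s\le t$ and $V_t-V_s\le\eta$. For $k=\lfloor V_s/\eta\rfloor\le L2^j$ we have $\sigma_k\le s$ and $V_t-V_{\sigma_k}\le2\eta$. If $|Z^j_t-Z^j_s|>2\delta$, then one of $Z^j_s,Z^j_t$ differs from $Z^j_{\sigma_k}$ by more than $\delta$. Applying (3) after each $\sigma_k$ gives
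$$
P\big(V_1\le L,\ w_j(\alpha)>2\cdot2^{-j/4}\big)\le c_0(1+L2^j)(2\alpha2^{-j/2})^3.
$$
This is summable in $j$. Apply Borel–Cantelli for each pair $(\alpha,L)$. ∎

### Almost sure convergence

**Proposition 6.** *Suppose $Y-Y^n=R^n+D^n$, where all processes are adapted, càdlàg and start at $0$, $R^n$ is a locally square-integrable martingale, and $D^n$ has finite variation. Let $m$ be adapted and almost surely a gauge. Assume that for almost every $\omega$ there are finite measures $\rho^N,\beta^N$ on $(0,1]$ and a finite constant $\alpha$ such that:*

1. *$dV(R^n)\le\rho^N$ and $|dD^n|\le\beta^N$ whenever $n\ge N$;*
2. *$\beta^N(0,1]\to0$;*
3. *for all $N,j\ge1$ and all $t$, if $m^N_t\le\varepsilon_j$ then $\rho^N(0,t]\le\alpha2^{-j}$.*

*Then $Y^{\kappa_N}\to Y$ uniformly, almost surely. In particular $Y=\Lambda((Y^n),m)$ a.s.*

*Proof.* We have $Y-Y^{\kappa_N}=R^{\kappa_N}+D^{\kappa_N}$. By (2), $\sup|D^{\kappa_N}|\le\beta^N(0,1]\to0$.

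The $\tau^n_j$ are stopping times, and they equal $1$ for large $n$. Hence
$$
Z^j:=R^{n_j}=\sum_n1_{\{n_j=n\}}\cdot R^n
$$
is a locally square-integrable martingale, with
$$
dV(Z^j)=\sum_n1_{\{n_j=n\}}\,dV(R^n)\le\rho^1.
$$
So Lemma 5 applies to $(Z^j)$. It also applies to $(R^j)$. Call the two moduli $w_j$ and $w'_j$, and fix an $\omega$ at which both conclusions and all the hypotheses hold.

Let $j_N$ be the largest $j\le N$ with $m^N_1\le\varepsilon_j$. It exists for large $N$, it tends to infinity, and $\tau^N_{j_N}=1$. Thus $[0,1]$ is the disjoint union of
$$
[0,\tau^N_N),\qquad[\tau^N_j,\tau^N_{j-1})\ \text{ for }j_N<j\le N,\qquad\{1\}.
$$
We estimate $R:=R^{\kappa_N}$ on each piece.

On the first piece, $R=R^N$ and $V(R^N)\le\alpha2^{-N}$. So $|R|\le w'_N(\alpha)$ there.

Let $[a,b)=[\tau^N_j,\tau^N_{j-1})$ be nonempty, and let $a\le t<b$. Then $m^N_t\le\varepsilon_{j-1}$, so $\rho^N(0,t]\le2\alpha2^{-j}$. On $(a,t]$ we have $\kappa_N=n_j>N$. Therefore
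$$
R_t-R_a=Z^j_t-Z^j_a,\qquad V(Z^j)_t-V(Z^j)_a\le\rho^N(a,t]\le2\alpha2^{-j}.
$$
It follows that $|R_t-R_a|\le w_j(2\alpha)$. By (2), the jump at $a$ satisfies $|\Delta R_a|^2\le\rho^N(0,a]\le2\alpha2^{-j}$.

Finally, $|\Delta R_1|^2\le\rho^N(0,1]\le\alpha2^{-j_N}$. Adding the pieces,
$$
\sup|R^{\kappa_N}|\le w'_N(\alpha)+\sum_{j>j_N}\Big(w_j(2\alpha)+\sqrt{2\alpha2^{-j}}\Big)+\sqrt{\alpha2^{-j_N}}\longrightarrow0.\qquad∎
$$

## 3. Proof of Theorem 1

We start from the classical approximation by lagged averages. Let $a,c$ be continuous paths, with $a$ increasing from $0$. Put $T(u)=\inf\{t:a_t\ge u\}$. Define $h^n_t=0$ if $a_t\le2^{-n}$, and
$$
h^n_t=2^n\big(c_{T(k2^{-n})}-c_{T((k-1)2^{-n})}\big)\quad\text{if }\ k2^{-n}<a_t\le(k+1)2^{-n},\ k\ge1.
$$
Each $h^n$ is a left-continuous step function. Set
$$
g^N=\sup_{n,k\ge N}|h^n-h^k|,\qquad m^N_t=\int_0^t(g^N)^2\,da,\qquad K_N(a,c)_t=h_t^{\kappa_N(t)}.\tag{4}
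$$
This defines $K_N$ on the Borel set of pairs for which $m$ is a gauge, and there it uses only the past. Elsewhere put $K_N=0$.

Now take $(a,c)=(A,C)$. Fix $\omega$ and put $\tilde h(u)=H_{T(u)}$. Then $\tilde h\in L^2(0,A_1)$, and $H_t=\tilde h(A_t)$ for $dA$-almost every $t$. When $A_t>2^{-n}$, the value $h^n_t$ is the average of $\tilde h$ over an interval of length $2^{-n}$ inside $[A_t-2^{1-n},A_t]$.

By Lebesgue's differentiation theorem, $h^n\to H$ $dA$-almost everywhere. By the Hardy–Littlewood maximal inequality, $g^1\in L^2(dA)$. Hence $m$ is a gauge, and $|H-h^n|\le g^N$ $dA$-almost everywhere for $n\ge N$.

Apply Proposition 6 with $Y=H\cdot X$, $Y^n=h^n\cdot X$ and
$$
R^n=(H-h^n)\cdot M,\qquad \rho^N=2\,dm^N,\qquad\beta^N=g^N|b|\,dA,\qquad\alpha=2.
$$
In the local martingale case, $M=X$ and $b=0$. Under either hypothesis on the drift, $g^1|b|\in L^1(dA)$, so $\beta^N(0,1]\to0$ by dominated convergence. Since $Y^{\kappa_N}=K_N(A,C)\cdot X$, the theorem follows. ∎

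## 4. Proof of Theorem 2

Call an object *computable* from given paths if it almost surely equals a fixed Borel function of them, the same function for every filtered probability space. Brackets are computable, by $q$ and polarization.

**(a)** First let $Y$ be real-valued. It is a continuous local martingale, being a uniform limit in probability of such processes.

For continuous local martingales $X,Z$, let $\Pi_XZ=F\cdot X$ be the Kunita–Watanabe projection, where $F=d[Z,X]/d[X]\in L(X)$. By Theorem 1, $\Pi_XZ$ is computable from $X$ and $[Z,X]$. Note also that $[\Pi_XZ,Z']=[Z,\Pi_XZ']$.

Define recursively
$$
\tilde X^i=X^i-\sum_{k<i}\Pi_kX^i,\qquad\Pi_k=\Pi_{\tilde X^k}.
$$
These local martingales are pairwise orthogonal and computable from $(X^i)$. Moreover,
$$
[Y,\tilde X^i]=[Y,X^i]-\sum_{k<i}[\Pi_kY,X^i].
$$
By induction, every $\Pi_iY$ is computable from $(X^i)$ and $([Y,X^i])$.

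Put $Y^n=\sum_{i\le n}\Pi_iY$. Then $Y-Y^n$ is orthogonal to $X^1,\dots,X^n$ and to $Y^n$. Hence $[Y-Y^n]\le[Y-Y']$ for every $Y'=\sum_{i\le n}H^i\cdot X^i$. For continuous local martingales, uniform convergence in probability to $0$ implies that the brackets tend to $0$ in probability. So the hypothesis gives $[Y-Y^n]_1\downarrow0$ a.s.

It follows that
$$
m^n:=\sum_{i>n}[\Pi_iY]=[Y-Y^n]
$$
is a computable gauge. Proposition 6, with $\rho^N=2\,dm^N$ and $D^n=0$, shows that $Y$ is computable.

For $E$-valued $Y$, this computes every $e_k^*Y$. The map $y\mapsto(e_k^*y)_k$ is a continuous injection of the Polish space $C([0,1];E)$ into $C[0,1]^{\mathbb N}$. By the Lusin–Souslin theorem it has Borel range and Borel inverse. This gives $\Psi$.

**(b)** For $Y=\int H\,dW$ we have
$$
e_k^*Y=\sum_i\int e_k^*(Hu_i)\,dW^i,\qquad[e_k^*Y,W^i]_t=\int_0^te_k^*(H_su_i)\,ds.
$$
For each $t$, the last expression is a continuous linear functional of the path of $H$, in either integrand space. Apply (a).

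**(c)** For $Z=\int G\,dW$ put $V(Z)=\int\|G\|_\gamma^2\,dt$. Burkholder's inequality in martingale type 2 spaces [12] states that
$$
\mathbb E\sup_t\|Z_t\|^6\le c_E\,\mathbb E\,V(Z)_1^3.
$$
Stopping when $V(Z)$ exceeds $v$ yields the polynomial bound in (3), with $c_E$ in place of $c_0$. This was the only martingale estimate used in §2. So Lemma 5 and Proposition 6 hold for these integrals, with the same proofs.

Let $\bar h^n$ be the lagged Bochner averages of $H$ from §3, with $a_t=t$. Put $h^n=\bar h^nP_n$, where $P_n$ is the orthogonal projection onto the span of $u_1,\dots,u_n$. Then
$$
\|h^n-H\|_\gamma\le\|\bar h^n-H\|_\gamma+\|HP_n-H\|_\gamma\to0\quad\text{for almost every }t,
$$
and $\sup_n\|h^n\|_\gamma\in L^2(0,1)$ by the maximal inequality. Use (4) with the $\gamma$-norm and conclude as in §3. ∎

## 5. Proof of Theorem 3

Choose increasing numbers $\lambda_j\ge1$ with $\Phi(x)\ge2^jx$ for $x>\lambda_j$. In this section $\varepsilon_j=2^{-j}/\lambda_j$. The key step is a pathwise form of the stochastic dominated convergence theorem.

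**Lemma 7.** *Let $Z$ be a real semimartingale such that $\Gamma^Z=(z^2\wedge1)*\nu^Z$ satisfies the bound in (J). Let $F^n\to F$ pointwise, where the $F^n$ are predictable and uniformly bounded. Put*
$$
G^N=\sup_{n\ge N}|F^n-F|,\qquad m^N=\int(G^N)^2\,d(A+[Z]).
$$
*Then $F\cdot Z=\Lambda\big((F^n\cdot Z)_n,m\big)$ a.s.*

*Proof.* By dominated convergence, $m$ is a gauge. Write the canonical decomposition
$$
Z-\sum\Delta Z\,1_{\{|\Delta Z|>1\}}=M+B,
$$
and put $D=Z-M$, which has finite variation. We have
$$
d\langle M\rangle\le d[Z]^c+d\Gamma^Z,\qquad \Delta M=\Delta Z\,1_{\{|\Delta Z|\le1\}}-\Delta B,\qquad(\Delta B)^2\le\Delta\Gamma^Z.
$$
The last bound is Cauchy–Schwarz applied to $\Delta B_t=\int_{|z|\le1}z\,\nu^Z(\{t\},dz)$. Together these give $dV(M)\le2\,d[Z]+3\,d\Gamma^Z$.

Take $R^n=(F-F^n)\cdot M$, $D^n=(F-F^n)\cdot D$ and
$$
\rho^N=(G^N)^2\big(2\,d[Z]+3\xi f\,dA\big),\qquad\beta^N=G^N|dD|.
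$$
The first two hypotheses of Proposition 6 hold. For the third, suppose $m^N_t\le\varepsilon_j$. Splitting according to whether $f\le\lambda_j$ gives
$$
\rho^N(0,t]\le(2+3\xi\lambda_j)\varepsilon_j+3\xi\|G^1\|_\infty^2\,2^{-j}\int\Phi(f)\,dA\le\alpha2^{-j},
$$
with $\alpha$ finite and independent of $N,j,t$. ∎

Fix a rational $r\in(0,1]$ and stop all processes at $r$. A *common version* of a $P$-dependent process means an $\mathcal F_r$-measurable càdlàg path that equals it almost surely under every $P\in\mathcal P$. For example, $q(X^i)$ is a common version of $[X^i]$.

By (J), Lemma 7 applies under each $P\in\mathcal P$, both to $Z=X^i$ and to $Z=H\cdot X$.

*Bounded integrands.* Consider the bounded predictable $F$ for which $F\cdot X^i$ has a common version. They form a vector space containing the elementary predictable processes. By Lemma 7 this space is closed under bounded pointwise limits, because $\Lambda$ is Borel and its arguments have common versions. By the monotone class theorem, it contains every bounded predictable process.

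*General integrands.* Let $Z=H\cdot X$ and $F^n=1_{\{|H|\le n\}}$. By the previous step,
$$
F^n\cdot Z=\sum_i(F^nH^i)\cdot X^i
$$
has a common version $Y^n$. Since $[F^n\cdot Z]\to[Z]$ uniformly, the uniform limit of $q(Y^n)$ is a common version of $[Z]$; we set it to $0$ where it does not exist. Lemma 7 with $F=1$ now gives a common version $Y^{(r)}$ of $Z$.

*Adaptedness.* Put $Y_1=Y^{(1)}_1$. For $t<1$ put $Y_t=\limsup Y^{(r)}_t$ as $r\downarrow t$ through rationals $r>t$, replacing infinite values by $0$. Then $Y_t$ is measurable for $\mathcal F_{t+}=\mathcal F_t$. For each $P\in\mathcal P$, outside one null set, every $Y^{(r)}$ equals $H\cdot X$ on $[0,r]$. So $Y$ is indistinguishable from $H\cdot X$. ∎

## 6. Proof of Theorem 4

### (a) The Brownian example

We use a Mandelbrot cascade and its size-biased law, as in [8]. We build two families of labels $U'$ and $U$ on the dyadic intervals. The first is independent of $X$, while the second reveals a singular drift in $X$. They are asymptotically equal, so they define the same exceptional set of times.

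**Construction.** A dyadic interval $v=(k2^{-n},(k+1)2^{-n}]\subset(0,1]$ has level $n\ge0$. Call its left and right halves $v^+$ and $v^-$, and let $\chi_v=2^{n/2}(1_{v^+}-1_{v^-})$ be its Haar function.

Under $P$, let $X$ be a Brownian motion. Then $X_1$ and the coefficients $Z_v=\int\chi_v\,dX$ are independent standard Gaussians. Let $U'=(U'_v)$ be independent uniform variables on $[-1,1]$, independent of $X$.

Put $\theta=1/6$ and $\mu((0,1])=1$. Given $\mu(v)$, with $v$ of level $n$, define
$$
a_v=\theta2^{n/2}\mu(v),\qquad e_v(u)=\exp\big(a_vuZ_v-\tfrac12a_v^2u^2\big),\qquad\ell_v=\tfrac12\int_{-1}^1e_v(u)\,du.
$$
Define $U_v\in[-1,1]$ and the masses of the two halves by
$$
\int_{-1}^{U_v}\frac{e_v(u)}{\ell_v}\,du=1+U'_v,\qquad\mu(v^\pm)=\mu(v)\,\frac{1\pm\theta U_v}2.\tag{5}
$$
Since $\mu(v)\le(7/12)^n$, these masses define an atomless probability measure $\mu$. It is a function of $U=(U_v)$. We have
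$$
\int\chi_v\,d\mu=a_vU_v,\qquad a_v\le r^n,\quad\text{where } r=\tfrac{7\sqrt2}{12}\text{ and }2r^4=\tfrac{2401}{2592}<1.
$$

**The labels are asymptotically equal.** Put $\eta_v=a_v|Z_v|+a_v^2$. The ratio $e_v/\ell_v$ lies between $e^{-2\eta_v}$ and $e^{2\eta_v}$. By (5), $|U_v-U'_v|\le2(e^{2\eta_v}-1)$.

Almost surely, for all large $n$, $|Z_v|\le n$ for every $v$ of level $n$. After deleting a null set, we therefore have for every $\omega$
$$
\max_{v\text{ of level }n}|U_v-U'_v|\longrightarrow0.\tag{6}
$$

**An equivalent measure.** List the intervals level by level. Let $\mathcal H_v$ be generated by $X_1$ and the pairs $(Z_w,U'_w)$ with $w$ preceding $v$. Then $a_v$ is $\mathcal H_v$-measurable. Gaussian integration gives
$$
\mathbb E[\ell_v\mid\mathcal H_v]=1,\qquad\mathbb E[\ell_v^2\mid\mathcal H_v]=\tfrac14\iint_{[-1,1]^2}e^{a_v^2uu'}du\,du'\le\cosh(a_v^2)\le\exp(r^{4n}).
$$
Since $\sum_n2^nr^{4n}<\infty$, the partial products of the $\ell_v$ form an $L^2$-bounded martingale.

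The same bound shows that $\sum_v(\ell_v-1)$ and $\sum_v(\ell_v-1)^2$ converge a.s. Hence $\prod_v\ell_v>0$ a.s. So $Q=(\prod_v\ell_v)P$ is a probability measure equivalent to $P$.

Let $\varphi$ be the standard Gaussian density. By (5), the conditional $P$-density of $U_v$ given $\mathcal H_v$ and $Z_v$ is $e_v/(2\ell_v)$. So the conditional $Q$-density of $(Z_v,U_v)$ given $\mathcal H_v$ is
$$
\tfrac12\varphi(z)\exp\big(a_vuz-\tfrac12a_v^2u^2\big)=\tfrac12\varphi(z-a_vu).
$$
Under $Q$, the variables $X_1$, $Z_v-a_vU_v$ and $U_v$ are therefore all independent. The first two kinds are standard Gaussian, and the $U_v$ are uniform.

The continuous process
$$
W_t=X_t-\mu(0,t]+t\tag{7}
$$
has endpoint $X_1$ and Haar coefficients $Z_v-a_vU_v$. Thus $W$ is a $Q$-Brownian motion independent of $U$.

**The integrand.** For $t\in(0,1]$, let $v_k(t)$ be the interval of level $k$ containing $t$. Let $s_k(t)=\pm1$ according as $t\in v_k(t)^\pm$. For a family of labels $u=(u_v)$ put
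$$
S(u)=\Big\{t:\ \frac1n\sum_{k<n}s_k(t)\,u_{v_k(t)}\to\frac\theta3\Big\}.
$$
By (6), $S(U)=S(U')$ for every $\omega$. Call this set $S$, and let $H=1_S$.

For fixed $t$, the averages formed with $U'$ tend to $0$ $P$-a.s. By Fubini's theorem, $S$ is almost surely Lebesgue-null.

Under the probability measure $Q(d\omega)\,\mu(\omega,dt)$, the first $n$ pairs $(s_k(t),U_{v_k(t)})$ have joint density $\prod_{k<n}(1+\theta s_ku_k)/4$ on $(\{\pm1\}\times[-1,1])^n$. So the pairs are i.i.d., and the product $su$ has mean $\theta/3$. The strong law of large numbers gives $\mu(S)=1$ a.s.

**The two integrals.** Let $\mathbb F$ and $\mathbb G$ be the usual augmentations of
$$
\sigma(U')\vee\sigma(X_s:s\le t)\qquad\text{and}\qquad\sigma(U)\vee\sigma(X_s:s\le t).
$$
The process $H$ is measurable for both $\mathcal F_0\otimes\mathcal B[0,1]$ and $\mathcal G_0\otimes\mathcal B[0,1]$. It is therefore predictable in both filtrations.

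Under $P$, $X$ is an $\mathbb F$-Brownian motion and $\int H^2dt=0$. So the $\mathbb F$-integral vanishes.

Under $Q$, $W$ is a $\mathbb G$-Brownian motion and $\mu$ is $\mathcal G_0$-measurable. By (7), $X$ is a $\mathbb G$-semimartingale, and
$$
(\mathbb G)\!\int_0^1H\,dX=\int_0^1H\,dW+\mu(S)-\int_0^1H\,dt=1.
$$
Semimartingales and their integrals are unchanged by an equivalent change of measure, so the same holds under $P$. ∎

### (b) The martingale example

Under $P$, let $W$ be a Brownian motion and let $N^k$, $k\ge0$, be Poisson processes of rates $\lambda_k=2^k$, all independent. Put $J^k=(-2)^{-k}N^k$. By Doob's inequality, the series
$$
J_t=\sum_{k\ge0}\big(J^k_t-(-1)^kt\big)
$$
converges uniformly, almost surely and in $L^2$. So $\sum_{k\le n}J^k_t$ tends to $J_t$ along odd $n$ and to $J_t+t$ along even $n$.

Set $X=W+J$ and $H=1_{\{\Delta X\ne0\}}$. After deleting a null set, $H$ is the indicator of the union of the jump times of the $N^k$.

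Partition the indices into finite blocks $B$ satisfying $\sum_{k\in B}\lambda_k(-2)^{-k}=0$. Enlarge the natural filtration of $W$ and the $N^k$ by revealing, at time $0$, the entire path of each $\sum_{k\in B}N^k$. Then $H$ is predictable.

Given the revealed paths, the jumps of block $B$ have independent types $k\in B$, with probabilities proportional to $\lambda_k$. Each jump thus has conditional mean zero. So $\sum_{k\in B}J^k$ is a square-integrable martingale in the enlarged filtration. We use this observation twice.

* Under $P$, take the blocks $\{0,1\},\{2,3\},\dots$. Their martingales sum in $L^2$ to $J$. So $X$ is a square-integrable martingale. Since $H\cdot W$ and $(1-H)\cdot J$ have zero quadratic variation, $(H\cdot X)_t=J_t$.
* Let $Q\sim P$ change the rate of $N^1$ from $2$ to $4$ and make $W_t-t$ a Brownian motion. Take the blocks $\{0,1,2\},\{3,4\},\{5,6\},\dots$. Their martingales sum in $L^2(Q)$ to $J_t+t$. So $X_t=(W_t-t)+(J_t+t)$ is again a square-integrable martingale, and the same argument gives $(H\cdot X)_t=J_t+t$.

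The paths of $H$ and $X$ are the same in both models, and so are the null sets. No function of the paths can give both answers. ∎

## 7. What remains open

For discontinuous integrators, Theorem 3 does not contain all of Nutz's theorem. It needs no assumption on the drift. However, his assumption on the jump compensator corresponds to $\Phi(x)=x$, whereas we need one superlinear $\Phi$ for the whole family of measures. The ratio $\Phi(x)/x$ may grow arbitrarily slowly. We do not know whether (J) can be removed in ZFC.
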